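\documentclass[article,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\arabic{section}.\arabic{subsection}}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\NT}{N_{\mathrm{TS}}}

\begin{document}

\title{Stable quiescent and tilted one-dimensional Townes solitons in a spin-orbit-coupled dual-core system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies have indicated that spin-orbit coupling (SOC), emulated by a shear $\delta$ between the cores of a planar coupler with quintic self-focusing, stabilizes quiescent one-dimensional Townes solitons, while all tilted (``moving'') solitons are unstable. We prove nonlinear (orbital) stability of quiescent solitons and show that the conclusion about the tilted ones does not hold. Stability boundaries are found exactly in two limits: for weak SOC at any amplitude and tilt, and near the edge of the bandgap at any SOC strength. The stabilization appears at order $\delta^4$. For every $0<\delta<1$, broad solitons are stable up to a critical tilt, given by an algebraic equation, and unstable above it. Some of the stable solitons violate the Vakhitov-Kolokolov criterion. A separate argument, which needs no small parameter, produces stable sets of quiescent and tilted solitons in explicit intervals of the norm for all $0<\delta<(8/3)^{1/4}$, including norms above the collapse threshold.
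\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"{o}dinger (NLS) equation is critical if its self-focusing term is cubic in two dimensions (2D) or quintic in 1D. Its solitons, known as Townes solitons (TSs), then have a norm which does not depend on the propagation constant, and small perturbations make them spread out or collapse \cite{Fibich}. To stabilize them, one has to break the scale invariance responsible for this degeneracy.

One way to do so is offered by linear spin-orbit coupling (SOC). The effect was predicted for 2D binary condensates \cite{BLi} and carried over to dual-core optical waveguides \cite{emulation,NJP}. For the 2D system with Rashba coupling, the existence and stability of the set of small-norm ground states were recently proved in Ref.~\cite{Inui}.

The 1D setting, a quintic coupler with a shear $\delta$ between its cores, was introduced by Shamriz, Chen and Malomed \cite{SCM}. They found numerically a stability area for quiescent skew-symmetric solitons, and attributed it to the drop of the norm below the TS value. They also concluded that all tilted solitons are unstable. Instability of tilted solitons was reported again for the $\mathcal{PT}$-symmetric extension of the model \cite{Burlak}, while Ref.~\cite{Kumar} addressed a different stabilizing mechanism, localized coupling. To our knowledge, stability has not been proved for any soliton of the model of Ref.~\cite{SCM}, and no stable tilted soliton has been found in it.

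The objective of this work is to obtain such proofs, for quiescent and tilted solitons together. There are two results. The first is a sharp stability criterion, Eq.~(\ref{Gamma}), valid when either the SOC or the amplitude is small. It yields the critical tilt, Eqs.~(\ref{etacr}) and (\ref{ccr}). The second is an explicit interval of norms, Eqs.~(\ref{Nlow}) and (\ref{Nup}), in which stable solitons exist at finite amplitude and finite SOC. All derivations are analytical.

Several ideas are borrowed. Stabilization of critical solitons by fourth-order dispersion goes back to Karpman \cite{Karpman}. The expansion of the critical norm near a band edge was developed for periodic potentials by Ilan and Weinstein \cite{IW}. We use the stability theory of Grillakis, Shatah and Strauss (GSS) \cite{GSS}, in which the conserved momentum plays a role similar to the one it has in the derivative NLS equation \cite{CO}. The nonperturbative part follows the variational approach of Refs.~\cite{CL,Shatah}, and the relation between least-action states and energy minimizers studied in Ref.~\cite{DST}.

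The model is formulated in Section 2. Skew-symmetric solitons are constructed in Section 3, and their stability boundaries are derived in Section 4. Solitons beyond the perturbative limits are the subject of Section 5. Section 6 summarizes the findings.

\section{The model}

The amplitudes in the two cores obey the equations \cite{SCM}
\begin{equation}
iu_z+\tfrac12u_{xx}+|u|^4u+v-\delta v_x=0,\qquad
iv_z+\tfrac12v_{xx}+|v|^4v+u+\delta u_x=0, \label{model}
\end{equation}
with $\delta>0$. In terms of $\psi=(u,v)$ they read $i\psi_z=\mathcal L\psi-n(\psi)$, where $n(\psi)=(|u|^4u,|v|^4v)$, and $\mathcal L$ acts on $e^{iqx}$ as the matrix
\begin{equation}
\mathcal L(q)=\begin{pmatrix}q^2/2&-(1-i\delta q)\\-(1+i\delta q)&q^2/2\end{pmatrix}.
\end{equation}
We use the real scalar product $\langle\psi_1,\psi_2\rangle=\mathrm{Re}\int\psi_1^\dagger\psi_2\,dx$. The Sobolev space $H^1$ is an algebra in 1D, so the initial-value problem is locally well posed in it, and a solution continues as long as its $H^1$ norm is bounded. The norm, momentum and Hamiltonian are conserved:
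\begin{equation}
N=\langle\psi,\psi\rangle,\quad P=\langle\psi,-i\psi_x\rangle,\quad
H=\langle\psi,\mathcal L\psi\rangle-\frac W3,\quad W\equiv\int(|u|^6+|v|^6)dx.
\end{equation}
At $\delta=0$ the symmetric TSs have norm $\NT=\sqrt{3/2}\,\pi$. The collapse threshold in a single core is $\NT/2$.

A soliton with tilt $c$ is a solution $\psi=e^{ikz}\varphi(x-cz)$, where
\begin{equation}
(\mathcal L+ic\partial_x+k)\varphi=n(\varphi). \label{stat}
\end{equation}
(The propagation constant used for tilted solitons in Ref.~\cite{SCM} is $k-c^2/2$.) It is a critical point of the action $H-cP+kN$, whose value at the soliton is $d=\frac23W(\varphi)$. We call the soliton \textit{skew-symmetric} if $v(x)=u^*(-x)$. For real profiles this is the definition of Ref.~\cite{SCM}.

A soliton is called \textit{stable} if all inputs sufficiently close to it in $H^1$ generate solutions which stay, for all $z$, arbitrarily close to its translations and phase rotations. Stability of a set of solitons is defined in the same way. A soliton is called \textit{unstable} if the linearized equations have an exponentially growing eigenmode.

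The lower branch of the spectrum of $\mathcal L$ is $E(q)=q^2/2-\sqrt{1+\delta^2q^2}$. Solitons are sought in the gap
\begin{equation}
\mu\equiv k-k_0>0,\qquad k_0(c)=\max_q\,[cq-E(q)].
\end{equation}
If $c\neq0$ or $\delta<1$, as assumed in Sections 3 and 4, the maximum is attained at a single point $q_0$. We define
\begin{equation}
\eta=\delta q_0,\quad R=\sqrt{1+\eta^2},\quad D=E''(q_0)=1-\frac{\delta^2}{R^3},\quad
\sigma=\frac{1-D}{D},\quad \nu=\frac{\mu}{R}. \label{param}
\end{equation}
The condition $c=E'(q_0)$ gives
\begin{equation}
c=\frac\eta\delta\left(1-\frac{\delta^2}{R}\right),\qquad \frac{dk_0}{dc}=q_0,\qquad \frac{dq_0}{dc}=\frac1D. \label{ceta}
\end{equation}
The admissible range is $\delta^2<R$, i.e., $\sigma\eta^2<1$. Thus $\sigma$, $\nu$ and $\eta$ measure the SOC strength, the depth in the gap, and the tilt. For quiescent solitons, $\eta=0$, $\nu=k-1$ and $\sigma=\delta^2/(1-\delta^2)$.

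The two limits of interest are weak SOC, $\sigma\to0$, and the band edge, $\nu\to0$. They are treated together, by working near the set
\begin{equation}
Z=\{(\sigma,\nu,\eta):\ \sigma\geq0,\ \nu\geq0,\ \sigma\nu=0,\ \sigma\eta^2<1\}.
\end{equation}

\section{Skew-symmetric solitons}

\subsection{Elimination of the shear}

The leading effect of the shear is a relative displacement of the two components \cite{SCM,Burlak}. A displacement does not change $W$, hence it can be removed exactly. We substitute
\begin{equation}
\varphi=\mu^{1/4}e^{iq_0x}\left(e^{-i\vartheta/2}U(\kappa(x-\ell)),\ e^{i\vartheta/2}V(\kappa(x+\ell))\right), \label{subst}
\end{equation}
with $\vartheta=\arctan\eta$, $\kappa=\sqrt{2\mu/D}$ and $\ell=\delta/(2R^2)$. Let $y$ be the argument of $\Phi=(U,V)$ and $p$ the respective wavenumber, so that $q=q_0+\kappa p$. Set
\begin{equation}
\varepsilon=\sqrt{2\sigma\nu},\quad t=\varepsilon p,\quad X=1+(1+\sigma)p^2,\quad g=[1+(\eta-i)t]e^{it}.
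\end{equation}
Then $1-i\delta q=Re^{-i\vartheta}[1+(\eta-i)t]$ and $q^2/2-cq+k=\mu X+R(1+\eta t)$. Equation (\ref{stat}) becomes
\begin{equation}
M\Phi=n(\Phi),\qquad M=X+\frac1\nu\begin{pmatrix}1+\eta t&-g\\-g^*&1+\eta t\end{pmatrix}. \label{M}
\end{equation}

The eigenvalues of $M$ are $m_\pm=X+(1+\eta t\pm|g|)/\nu$. The inequality $|g|\leq(1+|g|^2)/2$ gives $m_-\geq1+(1-\sigma\eta^2)p^2$. The inverse matrix is
\begin{equation}
G=\frac1\Delta\begin{pmatrix}\nu X+1+\eta t&g\\g^*&\nu X+1+\eta t\end{pmatrix},\qquad
\Delta=\nu X^2+2(1+\eta t)X-2\sigma p^2,
\end{equation}
where $\Delta=(\nu m_-+2|g|)m_-\geq2|g|\geq2/R$.

Put $\sigma=\alpha^2$, $\nu=\beta^2/2$ and $\varepsilon=\alpha\beta$, allowing either sign of $\alpha$ and $\beta$. The above bounds have two consequences, which hold locally uniformly in the parameters, including at $Z$. First, $G$ is a smooth function of $(\alpha,\beta,\eta)$, and all its derivatives are bounded by polynomials in $p$. Second, $0\leq G\leq[1+(1-\sigma\eta^2)p^2]^{-1}$. Therefore $G$ is norm-continuous in the parameters as an operator $H^m\to H^{m+1}$, for every $m$.

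\subsection{Existence of the solitons and the spectrum of small perturbations}

Write $U=s+a$ and $V=s-a$. On $Z$, the operator $G$ acts on $s$ as $(1+p^2)^{-1}$ and on $a$ as $(1+2/\nu+p^2)^{-1}$, the latter being zero at $\nu=0$. Hence the equation $\Phi=Gn(\Phi)$ has the solution
\begin{equation}
\Phi_0=(Q,Q),\qquad Q=3^{1/4}\Sigma^{1/2},\qquad \Sigma\equiv\sech(2y),
\end{equation}
where $Q''=Q-Q^5$. We also need the operators $L_+=-\partial_y^2+1-5Q^4$ and $L_-=-\partial_y^2+1-Q^4$.

Consider the compact self-adjoint operator $K=G^{1/2}n'(\Phi)G^{1/2}$. On $Z$ its nonzero eigenvalues follow from the spectrum of the P\"{o}schl-Teller potential:
\begin{equation}
\frac{15}{(\omega+2j)(\omega+2j+2)}\ \ \text{(real parts)},\qquad
\frac{3}{(\omega+2j)(\omega+2j+2)}\ \ \text{(imaginary parts)}. \label{PT}
\end{equation}
Here $j=0,1,\dots$, the eigenfunctions have parity $(-1)^j$, and $\omega=1$ for $s$, while $\omega=\sqrt{1+2/\nu}$ for $a$. The eigenvalue $1$ is produced by $s=Q'$ and $s=iQ$. At $\nu=1/4$ it is also produced by $a=Q^3$, which is the symmetry-breaking point found in Ref.~\cite{SCM}.

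In the skew-symmetric class, which $G$ and $n$ preserve, $\mathrm{Re}\,s$ and $\mathrm{Im}\,a$ are even, while $\mathrm{Im}\,s$ and $\mathrm{Re}\,a$ are odd. None of the three modes belongs to it. Thus $1-Gn'(\Phi_0)$ is invertible in this class at every point of $Z$. The implicit-function theorem yields a locally unique skew-symmetric solution $\Phi\in H^1$ for all parameters in a neighborhood of $Z$. At $\eta=0$ it is real, by uniqueness.

Iterating $\Phi=Gn(\Phi)$ shows that $\Phi$ belongs to every $H^m$ and is continuous there. Difference quotients with respect to a parameter converge to the solution of
\begin{equation*}
[1-Gn'(\Phi)]\,\partial\Phi=(\partial G)\,n(\Phi).
\end{equation*}
The right-hand side lies in every $H^m$, because $\partial G$ is polynomially bounded. By induction, $\Phi$ is a smooth function of $(\alpha,\beta,\eta)$ in every $H^m$. In particular, all remainders in the expansions below are controlled. The implicit-function theorem, applied directly to Eq.~(\ref{stat}), also shows that $\varphi$ is smooth in $(k,c)$.

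The second variation of the action is represented by
\begin{equation}
\mathcal H=M-n'(\Phi)=M^{1/2}(1-K)M^{1/2}.
\end{equation}
Its essential spectrum is $[1,\infty)$. The number $n_-$ of its negative eigenvalues equals the number of eigenvalues of $K$ exceeding $1$. The operator $K$ is norm-continuous in the parameters, and the two symmetries keep a double eigenvalue at $1$. Hence, by Eq.~(\ref{PT}), near any point of $Z$ with $\nu\neq1/4$ the kernel of $\mathcal H$ is spanned by $i\Phi$ and $\Phi_y$, and
\begin{equation}
n_-=1\ \ \text{for}\ \nu<1/4,\qquad n_-=2\ \ \text{for}\ \nu>1/4. \label{index}
\end{equation}

\subsection{The action of the solitons}

Substitution (\ref{subst}) gives
\begin{equation}
d=N_0\,\mu J,\qquad N_0\equiv\sqrt D\,\NT,\qquad J\equiv W(\Phi)/W(\Phi_0),
\end{equation}
and $J=1$ on $Z$. Stability is decided by the first correction to $J$. In the variables $(s,a)$, the matrix $M$ has rows $(A,\,iC)$ and $(-iC,\,B)$, where the Taylor expansion of $g$ yields
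\begin{equation}
\begin{aligned}
A&=1+p^2+\nu^{-1}\left(\eta t^3/2+t^4/8+O(t^5)\right),\\
\nu B&=\nu X+2+2\eta t+t^2/2+O(t^3),\qquad \nu C=\eta t^2+t^3/3+O(t^4).
\end{aligned} \label{ABC}
\end{equation}

Let $M=M_0+M_1$ and $\Phi=\Phi_0+w$, with $M_0$ and $\mathcal H_0$ the unperturbed operators. Expanding the rescaled action $\langle\Phi,M\Phi\rangle-W/3$, and using $w\approx-\mathcal H_0^{-1}M_1\Phi_0$, we find that it changes by
\begin{equation}
\langle\Phi_0,M_1\Phi_0\rangle-\langle M_1\Phi_0,\mathcal H_0^{-1}M_1\Phi_0\rangle, \label{second}
\end{equation}
up to terms of the size of $w^3$ and $\langle w,M_1w\rangle$. The inverse is taken in the skew-symmetric class. The unperturbed action is $2\|Q\|^2$. The averages of $\Sigma^2$ and $\Sigma^4$ with weight $Q^2$ are $1/2$ and $3/8$. Since $Q''=Q(1-3\Sigma^2)$, this gives $\|Q''\|^2=\frac{11}8\|Q\|^2$.

Consider first $\sigma\to0$ at fixed $\nu>0$. Then $M_1=O(\varepsilon)$, while $M_1\Phi_0$ and $w$ are $O(\varepsilon^2)$. The leading part of $M_1\Phi_0$ is its $a$ component, $i\eta\varepsilon^2Q''/\nu$, on which $\mathcal H_0$ acts as $L_-+2/\nu$. The cubic term in $A$ has zero mean value. Thus Eq.~(\ref{second}) gives
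\begin{equation}
J=1+\frac{11}{16}\sigma^2\nu\left[1-4\eta^2\chi_1(\nu)\right]+O(\alpha^5),\qquad
\chi_j(\nu)\equiv\frac{\langle Q'',(1+\nu L_-/2)^{-j}Q''\rangle}{\|Q''\|^2}. \label{J1}
\end{equation}

Next, let $\nu\to0$ at fixed $\sigma$. The equation for $a$, multiplied by $\nu$, gives $a=i\nu Cs/2+O(\beta^3)=O(\beta^2)$. Both $W$ and the nonlinear term in the equation for $s$ depend on $a$ only at the second order. Therefore $J=\int|s|^6dy/\int Q^6dy+O(\beta^4)$, and
\begin{equation}
\left[1+p^2+\sigma\eta\varepsilon\,p^3+\tfrac12\sigma^2\nu(1-4\eta^2)p^4\right]s=|s|^4s+O(\beta^3).
\end{equation}
We apply Eq.~(\ref{second}) to this scalar equation. As $p^3Q=iQ'''$, we need to solve $L_-(Q\theta)=Q'''$. This is equivalent to $-(Q^2\theta')'=(QQ''-Q'^2/2)'$, whence $\theta'=(5\Sigma^2-1)/2$ and
\begin{equation*}
\langle Q''',L_-^{-1}Q'''\rangle=\int Q^2\theta'^2dy=\frac{43}{32}\|Q\|^2.
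\end{equation*}
The result is
\begin{equation}
J=1+\frac{\sigma^2\nu}{16}\left[11(1-4\eta^2)-43\sigma\eta^2\right]+O(\beta^3). \label{J2}
\end{equation}

The smooth function $J-1$ thus vanishes to the fourth order in $\alpha$ and to the second order in $\beta$. By Taylor's formula,
\begin{equation}
d=N_0\,\mu\,(1+\sigma^2\nu Y), \label{d}
\end{equation}
where $Y$ is smooth in $(\alpha,\beta,\eta)$ near $Z$, including the corner $\sigma=\nu=0$. Its values on $Z$ are given by Eqs.~(\ref{J1}) and (\ref{J2}). This representation may be differentiated.

\section{Stability of quiescent and tilted solitons}

\subsection{The stability criterion}

We use the following theorem \cite{GSS}. Let a smooth family of solitons have $\mathcal H$ with $n_-$ negative eigenvalues, a kernel spanned by the two symmetry modes, and the rest of the spectrum positive and separated from zero. Let the Hessian matrix $d''$ of $d(k,c)$ be nonsingular, with $n_+$ positive eigenvalues. Then the soliton is stable if $n_-=n_+$. It has a real positive growth rate if $n_--n_+$ is odd.

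Regard $d$ as a function of $(\mu,c)$ at fixed $\delta$. In the basis $(1,0)$, $(q_0,1)$ of the $(k,c)$ plane, the entries of $d''$ are $d_{\mu\mu}$, $d_{\mu c}$ and $d_{cc}-d_\mu/D$. Equations (\ref{param}) and (\ref{ceta}) imply
\begin{equation}
\partial_\mu=\frac1R\partial_\nu,\qquad
\partial_c=\sqrt{\frac{R^3\sigma}{D}}\left\{\partial_\eta-\frac{\eta}{R^2}\left[\nu\partial_\nu+3\sigma(1+\sigma)\partial_\sigma\right]\right\}.
\end{equation}
The operators $\nu\partial_\nu=\beta\partial_\beta/2$ and $\sigma\partial_\sigma=\alpha\partial_\alpha/2$ preserve smoothness and the factor $\sigma^2\nu$. With $N_0=\NT/\sqrt{1+\sigma}$, Eq.~(\ref{d}) gives
\begin{gather}
N=d_\mu=N_0\left[1+\sigma^2\partial_\nu(\nu^2Y)\right],\qquad
d_{\mu\mu}=\frac{N_0\sigma^2}{R}\partial_\nu^2(\nu^2Y), \label{Nk}\\
d_{\mu c}=N_0\sqrt{\frac{\sigma^3}{RD}}\left[\frac{3\eta}{2}+O(\sigma\nu)\right],\qquad
d_{cc}-\frac{d_\mu}{D}=-\frac{N_0}{D}\left[1+O(\sigma\nu)\right].
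\end{gather}
The last entry is negative. Hence $n_+=1$ if $\det d''<0$, and $n_+=0$ if $\det d''>0$. The determinant is
\begin{equation}
\det d''=-\frac{N_0^2\sigma^2}{RD}\left[\partial_\nu^2(\nu^2Y)+\frac94\sigma\eta^2+O(\sigma\nu)\right].
\end{equation}
The expression in brackets is continuous up to $Z$. Using Eqs.~(\ref{J1}), (\ref{J2}) and the identity $\partial_\nu^2(\nu^2\chi_1)=2\chi_3$, we find that it equals $\Gamma/8$ on $Z$, with
\begin{equation}
\Gamma=11\left[1-4\eta^2\chi_3(\nu)\right]-25\sigma\eta^2,\qquad \chi_3(0)=1. \label{Gamma}
\end{equation}
Together with Eq.~(\ref{index}), this settles the case $\nu<1/4$.

For $\nu>1/4$ there is a direct argument, which does not depend on the sign of $\Gamma$. At $\sigma=0$ the linearized equation for $a$ decouples. Its squared growth rates are eigenvalues of $-(L_-+2/\nu)(L_++2/\nu)$. The first factor is positive definite, and the second has the negative eigenvalue $2/\nu-8$, so there is an isolated positive growth rate. It persists at small $\sigma$, because $M$ is continuous in the norm-resolvent sense and $n'(\Phi)$ is norm-continuous \cite{Kato}. We have thus proved the first result.

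\medskip
\noindent\textbf{Result 1.} \textit{Skew-symmetric solitons exist for all parameters with $\sigma\nu>0$ in a neighborhood of $Z$. Near a point of $Z$ at which $\nu<1/4$, they are all stable if $\Gamma>0$ at that point, and all unstable if $\Gamma<0$. Near a point of $Z$ at which $\nu>1/4$, they are all unstable.}

\subsection{Weak SOC}

For quiescent solitons $\Gamma=11$. Hence, for any $k'<5/4$, all of them with $1<k\leq k'$ are stable if $\delta$ is small enough. Equation (\ref{Nk}) gives their norm:
\begin{equation}
N=\sqrt{1-\delta^2}\,\NT\left[1+\frac{11}{8}\frac{\delta^4(k-1)}{(1-\delta^2)^2}\left(1+O(\varepsilon)\right)\right]. \label{Nrest}
\end{equation}
The prefactor is the band-edge value obtained in Ref.~\cite{SCM}. At order $\delta^2$ it lowers the norm but leaves it independent of $k$, so the family is still degenerate. The stabilizing slope appears only at order $\delta^4$. For $\delta=0.35$ and $k=1.2$, Eq.~(\ref{Nrest}) yields $N\approx3.62$, the published numerical value being $3.61$ \cite{SCM}.

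The shift of the symmetry-breaking point can be found too. Near $(\sigma,\nu,\eta)=(0,1/4,0)$, the operator $\mathcal H$ has just one small eigenvalue besides its two zero modes. At $\eta=0$, Eq.~(\ref{ABC}) shows that $\Phi-\Phi_0$ and $C$ are $O(\delta^3)$, and $B=1+2/\nu+(1+2\sigma)p^2+O(\delta^3)$. The ground state of $L_++2/\nu+2\sigma p^2$, taken as the $a$ component, is therefore an eigenfunction of $\mathcal H$ up to $O(\delta^3)$. It is also nearly orthogonal to the zero modes. Since $L_+Q^3=-8Q^3$ and $\|(Q^3)'\|^2=\frac94\|Q^3\|^2$, the small eigenvalue is $2/\nu-8+9\delta^2/2+O(\delta^3)$. Here $n_+=1$, so its sign decides the stability. The solitons are stable below and unstable above a strip of width $O(\delta^3)$ around
\begin{equation}
k_{\mathrm{cr}}=\frac54+\frac{9}{64}\delta^2.
\end{equation}
The upward shift is consistent with the corner of the numerical stability area, at $k\approx1.265$ \cite{SCM}.

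For tilted solitons, $\eta\to\delta c$ as $\delta\to0$ at fixed $\delta c$. In this limit the stability area is
\begin{equation}
k-k_0<\frac14\sqrt{1+\delta^2c^2},\qquad \delta|c|<\frac{1}{2\sqrt{\chi_3(\nu)}}. \label{etacr}
\end{equation}
As $L_-\geq0$, we have $\chi_3\leq1$. Thus \emph{every tilt with $\delta|c|<1/2$ is stable} throughout $0<\nu<1/4$, and the range of stable tilts grows without bound as $\delta\to0$.

The function $\chi_3$ reduces to a quadrature:
\begin{equation}
\chi_3(\nu)=\frac2{11}+\frac{9\pi}{88}\int_0^\infty
\frac{\xi(1+\xi^2)\sinh(\pi\xi/2)}{\cosh^2(\pi\xi/2)}\,\frac{d\xi}{[1+\nu(1+\xi^2)/2]^3}. \label{chi}
\end{equation}
To see this, write $Q''=Q-3Q\Sigma^2$. Its projection on the zero mode $Q$ gives the term $2/11$. Let $dm(\lambda)$ be the spectral measure of $L_-$ for $Q\Sigma^2/\|Q\|$, and put $\lambda=1+\xi^2$. The identity
\begin{equation*}
L_-(Q\Sigma^{j})=4j(j+2)Q\Sigma^{j+2}-4j(j+1)Q\Sigma^{j}
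\end{equation*}
gives $Q\Sigma^{2j+2}=\Pi_j(L_-)Q\Sigma^2$, with the polynomials $\Pi_j=\prod_{l=1}^j[(l+\frac14)^2+\xi^2/16]/[l(l+1)]$. Denoting Euler's gamma function by $\Gamma_E$, we obtain
\begin{equation*}
\int\Pi_j\,\lambda\,dm=\frac{\int Q^2(\Sigma^{2j+2})'(\Sigma^2)'dy}{\|Q\|^2}
=\frac{16(j+1)\Gamma_E(j+\frac52)\Gamma_E(\frac32)}{\pi\,\Gamma_E(j+4)}.
\end{equation*}
Wilson's integral \cite{Wilson} states that, for four positive numbers $b_l$,
\begin{equation*}
\frac1{2\pi}\int_0^\infty\left|\frac{\prod_l\Gamma_E(b_l+ix)}{\Gamma_E(2ix)}\right|^2dx
=\frac{\prod_{l<l'}\Gamma_E(b_l+b_{l'})}{\Gamma_E(\sum_lb_l)}.
\end{equation*}
Take $b=(j+\frac54,\frac54,\frac34,\frac34)$ and $x=\xi/4$. It follows that the density $(\pi/64)\lambda^2\xi\sinh(\pi\xi/2)\,\sech^2(\pi\xi/2)\,d\xi$ has the same moments as $\lambda\,dm$. Its exponential decay makes the moment problem determinate, which proves Eq.~(\ref{chi}). Accordingly, the critical value of $\delta|c|$ increases from $1/2$ at $\nu=0$ to about $0.8$ at $\nu=1/4$.

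\subsection{The critical tilt near the band edge}

At $\nu=0$ the SOC strength is arbitrary. With $\sigma=\delta^2/(R^3-\delta^2)$, the condition $\Gamma>0$ amounts to $\eta^2<1/4$ and
\begin{equation}
\delta^2<\frac{11(1-4\eta^2)(1+\eta^2)^{3/2}}{11-19\eta^2}. \label{ccr}
\end{equation}
The logarithmic derivative of the right-hand side with respect to $\eta^2$ is
\begin{equation*}
\frac{3}{2(1+\eta^2)}-\frac{25}{(1-4\eta^2)(11-19\eta^2)}<0,
\end{equation*}
so the right-hand side decreases from $1$ to $0$. For each $0<\delta<1$, equality in Eq.~(\ref{ccr}) thus selects a unique $|\eta|$, and Eq.~(\ref{ceta}) converts it into a critical tilt $c_{\mathrm{cr}}(\delta)>0$. Solitons sufficiently close to the band edge are stable for $|c|<c_{\mathrm{cr}}$ and unstable for $|c|>c_{\mathrm{cr}}$. For $\delta\geq1$ they are unstable at every $c\neq0$. For example, $c_{\mathrm{cr}}(0.8)\approx0.20$, which is four times the tilt of the unstable example presented for this $\delta$ in Ref.~\cite{SCM}.

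The Vakhitov-Kolokolov criterion \cite{VK} would give a different answer. By Eqs.~(\ref{J2}) and (\ref{Nk}), the slope $\partial N/\partial k$ at fixed $c$ has the sign of $11(1-4\eta^2)-43\sigma\eta^2$. Hence the solitons with
\begin{equation}
25\sigma\eta^2<11(1-4\eta^2)<43\sigma\eta^2
\end{equation}
are stable although $\partial N/\partial k<0$. They owe their stability to the conservation of the momentum, which enters through $d_{\mu c}$.

\section{Stable solitons beyond the perturbative limits}

\subsection{The least action}

We now allow any $\delta>0$ and $c$. For $k>k_0$, the form $\mathcal Q_k(\psi)=\langle\psi,(\mathcal L+ic\partial_x+k)\psi\rangle$ is equivalent to the squared $H^1$ norm. Define
\begin{equation}
d_*(k)=\frac23\inf_{\psi\neq0}\frac{\mathcal Q_k(\psi)^{3/2}}{W(\psi)^{1/2}}. \label{dstar}
\end{equation}
This function is continuous in $(k,c)$, because the ratio of the forms at nearby parameters is uniformly close to $1$.

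A minimizing sequence with fixed $W$ is bounded in $H^1$. As $W\leq N\sup|\psi|^4$, suitable translations of a subsequence have a nonzero weak limit. If the limit carries a fraction $\theta$ of $W$, the Brezis-Lieb lemma \cite{BL} gives $1\geq\theta^{1/3}+(1-\theta)^{1/3}$. Hence $\theta=1$ and the convergence is strong. A minimizer scaled so that $\mathcal Q_k=W$ solves Eq.~(\ref{stat}) and has action $d_*(k)$. We call it a \textit{least-action soliton}. Its existence implies that $d_*$ strictly increases with $k$.

Below we use the sharp inequality of Sz.-Nagy \cite{Nagy}: for any $D,\mu>0$,
\begin{equation}
\int\left(\frac D2|w'|^2+\mu|w|^2\right)dx\geq\left(\frac34\NT\sqrt D\,\mu\right)^{2/3}\|w\|_6^2, \label{Nagy}
\end{equation}
with equality for the TS profile.

To bound $d_*$ from above, take a real envelope $w$ with a smooth, compactly supported Fourier transform. Apply the lower-branch eigenvector $(e^{-i\vartheta(q)/2},e^{i\vartheta(q)/2})$, $\vartheta(q)=\arctan(\delta q)$, as a Fourier multiplier to $e^{iq_0x}w(\sqrt\mu\,x)$. As $\mu\to0$, this trial function has
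\begin{equation*}
\mathcal Q_k=2\sqrt\mu\left[\int\left(\frac D2w'^2+w^2\right)dx+o(1)\right],\qquad
W=\frac{2}{\sqrt\mu}\left[\int w^6dx+o(1)\right].
\end{equation*}
For $c=0$ and $\delta=1$, this holds with $q_0=D=0$. For $c=0$ and $\delta>1$ there are two band minima, $\pm q_0$, with $D=1-\delta^{-4}$. In that case we use the carrier $\sqrt2\cos(q_0x)$, which multiplies $W$ by the mean value of $8\cos^6$, i.e., by $5/2$. Optimizing $w$ by means of Eq.~(\ref{Nagy}), we obtain $\limsup_{\mu\to0}d_*/\mu\leq N_{\mathrm{low}}$, where
\begin{equation}
\frac{N_{\mathrm{low}}}{\NT}=
\begin{cases}\sqrt{1-\delta^2/R^3},&c\neq0\ \text{or}\ \delta<1,\\[2pt]
\sqrt{\frac25(1-\delta^{-4})},&c=0\ \text{and}\ \delta\geq1.\end{cases} \label{Nlow}
\end{equation}

\subsection{Comparison with the coupler without SOC}

A lower bound for $d_*$ is provided by comparing the skewed coupling with a pure displacement. Define $h(\rho)=\int_0^{\pi/2}(\rho+\cos\theta)^{-1}d\theta$. We claim that, for all $r\geq1$ and real $\zeta$,
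\begin{equation}
\left|1-i\zeta-e^{-ih(r)\zeta}\right|\leq\frac{\zeta^2+(r-1)^2}{2r}. \label{key}
\end{equation}
Indeed, let $\rho=\sqrt{1+\zeta^2}$. Then $\arctan\zeta=\zeta h(\rho)$, so the square of the left-hand side is at most $(\rho-1)^2+\rho\zeta^2[h(r)-h(\rho)]^2$. Use $r+\cos\theta\geq\sqrt r(1+\cos\theta)$, the substitution $\tau=\tan(\theta/2)$, and $\cos\theta\geq1-\tau$:
\begin{equation*}
\frac{|h(r)-h(\rho)|}{|\rho-r|}=\int_0^{\pi/2}\frac{d\theta}{(\rho+\cos\theta)(r+\cos\theta)}
\leq\frac1{\sqrt r}\int_0^1\frac{d\tau}{\rho+1-\tau}\leq\frac1{\sqrt{r\rho(\rho+1)}}.
\end{equation*}
The last step is the Cauchy-Schwarz inequality. Thus the square is at most
\begin{equation*}
(\rho-1)^2+\frac{(\rho-1)(\rho-r)^2}{r}\leq\left[\rho-1+\frac{(\rho-r)^2}{2r}\right]^2,
\end{equation*}
and the bracket equals the right-hand side of Eq.~(\ref{key}).

For $r\geq1$ and $r>\delta^2$, set
\begin{equation}
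D_r=1-\frac{\delta^2}r,\qquad k_r=1+\frac{(r-1)^2}{2r}+\frac{c^2}{2D_r},\qquad \mu_r=k-k_r.
\end{equation}
Inequality (\ref{key}) with $\zeta=\delta q$ gives
\begin{equation*}
\mathcal L(q)-cq+k\geq\frac{D_r}2\left(q-\frac c{D_r}\right)^2+\mu_r+
\begin{pmatrix}1&-e^{-ih(r)\delta q}\\-e^{ih(r)\delta q}&1\end{pmatrix}.
\end{equation*}
In particular, $k_r\geq k_0$. Now displace one component relative to the other by $h(r)\delta$, and remove the common carrier $e^{icx/D_r}$. Neither step changes $W$. Writing the new components as $s\pm a$, we have
\begin{equation}
\mathcal Q_k\geq2\int\left[\frac{D_r}2\left(|s'|^2+|a'|^2\right)+\mu_r|s|^2+(\mu_r+2)|a|^2\right]dx. \label{compare}
\end{equation}

On the other hand,
\begin{equation*}
\tfrac12\left(|s+a|^6+|s-a|^6\right)\leq|s|^6+15|s|^4|a|^2+15|s|^2|a|^4+|a|^6\leq\left(|s|^2+5|a|^2\right)^3.
\end{equation*}
Minkowski's inequality then gives $(W/2)^{1/3}\leq\|s\|_6^2+5\|a\|_6^2$, which is a case of the uniform-smoothness inequality for $L^p$ spaces, cf.~Ref.~\cite{BCL}. Apply Eq.~(\ref{Nagy}) to $s$ and $a$ in Eq.~(\ref{compare}). Provided that $(\mu_r+2)^{2/3}\geq5\mu_r^{2/3}$, the result is
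\begin{equation}
d_*(k)\geq\NT\sqrt{D_r}\,\mu_r\qquad\text{for}\quad0<\mu_r\leq\mu_*\equiv\frac2{5\sqrt5-1}.
\end{equation}
For any $\mu_r>0$, we may instead replace $\mu_r+2$ by $\mu_r$ and apply Eq.~(\ref{Nagy}) to each core. This gives half of the same bound, hence $\liminf_{k\to\infty}d_*/k\geq\NT/2$. Altogether, $\sup_k d_*(k)/(k-k_0)\geq N_{\mathrm{up}}$, where
\begin{equation}
\frac{N_{\mathrm{up}}}{\NT}=\max\left\{\frac12,\ \sup_{r\geq1,\ r>\delta^2}\frac{\mu_*\sqrt{D_r}}{\mu_*+k_r-k_0}\right\}. \label{Nup}
\end{equation}

\subsection{The stability interval}

Fix a number $N$ with $N_{\mathrm{low}}<N<N_{\mathrm{up}}$, and let $f(k)=d_*(k)-N(k-k_0)$. The two bounds provide $k_0<k_1<k_2$ such that
\begin{equation}
f(k_1)<0<f(k_2). \label{barrier}
\end{equation}
Since $f\geq-N(k-k_0)$, the minimum $f_{\min}<0$ of $f$ on $(k_0,k_2]$ is attained, and only at interior points. Let $\mathcal G$ be the set of all least-action solitons at these points.

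Every $\varphi\in\mathcal G$ has norm $N$. Indeed, the function $\frac23\mathcal Q_k(\varphi)^{3/2}W(\varphi)^{-1/2}-N(k-k_0)$ lies above $f$ and touches it at a minimum. Its derivative there, $N(\varphi)-N$, must vanish.

Consider the conserved functional $F=H-cP+k_0N(\psi)$ in the region $\mathcal O=\{W\leq\frac32d_*(k_2)\}$. It equals $f_{\min}$ on $\mathcal G$. As $d_*$ is strictly increasing, $\mathcal O$ contains a uniform $H^1$ neighborhood of $\mathcal G$. For $\psi\neq0$, define $k_\psi$ by $\mathcal Q_{k_\psi}(\psi)=W(\psi)$. Then
\begin{equation}
F(\psi)=\tfrac23W(\psi)-(k_\psi-k_0)N(\psi). \label{F}
\end{equation}
If $\psi\in\mathcal O$ and $F(\psi)<0$, then $k_\psi>k_0$. Moreover, Eq.~(\ref{dstar}) gives $\frac23W(\psi)\geq d_*(k_\psi)$, so $k_\psi\leq k_2$. It follows that $F\geq f_{\min}$ for all fields in $\mathcal O$ with norm $N$.

Now let $\psi_j\in\mathcal O$ satisfy $N(\psi_j)\to N$ and $F(\psi_j)\to f_{\min}$. By Eq.~(\ref{F}), a subsequence of $k_{\psi_j}$ converges to some $\bar k\in(k_0,k_2]$, with $f(\bar k)\leq f_{\min}$. Therefore $\bar k$ is a minimum point of $f$, and $\frac23W(\psi_j)\to d_*(\bar k)$. So $\psi_j$ is a minimizing sequence for Eq.~(\ref{dstar}) at $\bar k$. After translations, a subsequence converges in $H^1$ to an element of $\mathcal G$.

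Suppose that $\mathcal G$ were not stable. Then there would be solutions which start arbitrarily close to it and later reach a fixed small distance from it. At those values of $z$ they still lie in $\mathcal O$. By the conservation of $N$ and $F$, they form a sequence of the kind just considered, which is a contradiction. The nearby solutions are thus bounded in $H^1$ and never collapse.

In addition, no individual $\varphi\in\mathcal G$ has a growing eigenmode. As $\varphi$ is a local minimum of $F$ at fixed norm, its operator $\mathcal H$ is nonnegative on the subspace orthogonal to $\varphi$. The linearized flow conserves $\langle\varphi,w\rangle$ and $\langle w,\mathcal Hw\rangle$, so both vanish on the real invariant subspace associated with a growing eigenmode. On that subspace $\mathcal Hw$ must then be parallel to $\varphi$, and $w_z=-i\mathcal Hw$ parallel to the zero mode $i\varphi$. This is incompatible with exponential growth.

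It remains to see when the interval is not empty. For $c=0$ and $\delta<1$, the fraction in Eq.~(\ref{Nup}) equals $\sqrt{1-\delta^2}$ at $r=1$ and has a positive derivative there, so $N_{\mathrm{up}}>N_{\mathrm{low}}$. For $c=0$ and $\delta\geq1$, we have $N_{\mathrm{low}}<\NT/2$ if $\delta^4<8/3$. Finally, the argument used only the strict inequalities (\ref{barrier}), which persist under small changes of $c$. This proves the second result.

\medskip
\noindent\textbf{Result 2.} \textit{For any $\delta>0$, any tilt $c$, and any $N$ between $N_{\mathrm{low}}$ and $N_{\mathrm{up}}$, i.e., $N_{\mathrm{low}}<N<N_{\mathrm{up}}$, there is a nonempty stable set of solitons with norm $N$ and tilt $c$. None of its members is unstable. At $c=0$ the interval is nonempty for all $0<\delta<(8/3)^{1/4}\approx1.278$, and for each $N$ in that interval the same conclusion holds at all sufficiently small $|c|$.}
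\medskip

As an example, take $\delta=0.8$ and $c=0.05$, the values for which instability is displayed in Ref.~\cite{SCM}. Here $q_0<0.14$, so $N_{\mathrm{low}}<2.35$. Choosing $r=8/7$ gives $D_r=0.44$ and $k_r-k_0<0.0084$, so $N_{\mathrm{up}}>2.44$. Stable tilted solitons therefore exist at every norm $2.35\leq N\leq2.44$.

These norms exceed $\NT/2\approx1.92$. For any $N>\NT/2$, compression of the field in one core makes $H-cP$ unbounded from below. The solitons in the example are therefore not ground states: they are separated from the collapse by the energy barrier expressed by Eq.~(\ref{barrier}).

\section{Conclusion}

We have proved that the emulated SOC makes 1D Townes solitons stable in the full nonlinear system, against all small $H^1$ perturbations, with no symmetry imposed on them. The stabilization extends to tilted solitons, contrary to the earlier numerical conclusion. For weak SOC and near the band edge, the stability boundaries are given by the condition $\nu=1/4$ and by the zeros of the function $\Gamma$ in Eq.~(\ref{Gamma}). Away from these limits, stable sets of solitons exist in explicit intervals of the norm, for a range of $\delta$ which reaches beyond $\delta=1$.

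The results do not cover the whole stability area computed in Ref.~\cite{SCM}. The size of the neighborhoods in Result 1 has not been estimated. Result 2 gives a sufficient condition, and it does not assert uniqueness or skew symmetry of the members of the stable set. In particular, we have not determined the stability of the specific tilted soliton displayed in Ref.~\cite{SCM}. What is disproved is the statement that all tilted solitons are unstable.

Natural next steps are to continue the critical tilt to finite amplitudes, and to apply the elimination of the shear to the 2D couplers with cubic self-focusing \cite{emulation,NJP}.

\end{document}
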